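\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumptionA}{Assumption}
\renewcommand{\theassumptionA}{A\arabic{assumptionA}}
\newtheorem{assumptionI}{Assumption}
\renewcommand{\theassumptionI}{I\arabic{assumptionI}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hus}{\mathfrak{m}}
\newcommand{\Was}{\mathbb{W}_2}
\newcommand{\cN}{\mathcal{N}}

\title{\textbf{The classical Boltzmann equation from the Schr\"odinger dynamics of a weakly polydisperse dilute gas}}
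\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the combined low-density and semiclassical limit of $N$ quantum particles in $\R^3$ with a repulsive pair potential of height one and range $\eps=N^{-1/2}$. The particles carry static random labels, which change the pair potentials by $O(\hbar/\eps)$. The evolution is unitary. If $\hbar$ tends to zero faster than every power of $\eps$, the $k$-particle Husimi measures converge in the Wasserstein distance $\Was$ to the tensor powers of the solution of the nonlinear, spatially inhomogeneous Boltzmann equation, on a time interval independent of $N$. For $\hbar=\eps^a$, the mean square distance per particle between the quantum and the Newtonian dynamics is $O(a^{-1}+\eps)$. The proof removes one collision cluster at a time and uses spectral averaging over the labels.
\end{abstract}

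\noindent\textbf{Keywords:} Boltzmann equation $\cdot$ Many-body Schr\"odinger equation $\cdot$ Boltzmann--Grad limit $\cdot$ Semiclassical limit $\cdot$ Husimi measure $\cdot$ Coherent states $\cdot$ Spectral averaging

\section{Introduction}

The gas studied here consists of $N$ distinguishable particles of unit mass. Its Hamiltonian on $L^2(\R^{3N})$ is
\begin{align}\label{eq:H}
H_N=\sum_{i=1}^N\tfrac12|p_i|^2+\sum_{i<j}\Big(\Phi_{ij}+\frac{\hbar}{\eps}(\xi_i+\xi_j)W_{ij}\Big),\qquad p_i=-i\hbar\nabla_{x_i},
\end{align}
where $\Phi_{ij}=\Phi((x_i-x_j)/\eps)$ and $W_{ij}=W((x_i-x_j)/\eps)$. The potential $\Phi$ produces the collisions. The number $\xi_i\in[0,1]$ is a fixed label of particle $i$. The term containing the labels changes the phase acquired in a collision by an amount of order one at most, and it is absent from the classical limit. The state evolves by
\begin{align}\label{eq:S}
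i\hbar\,\partial_t\Psi_t=H_N\Psi_t .
\end{align}

The kinetic description of the gas is the Boltzmann equation for a density $f_t(q,v)$,
\begin{align}\label{eq:B}
\partial_tf_t+v\cdot\nabla_qf_t=\int_{\R^3}dv_*\int_{\mathbb S^2}d\nu\,\big((v-v_*)\cdot\nu\big)_+\Big(f_t(q,v')f_t(q,v_*')-f_t(q,v)f_t(q,v_*)\Big).
\end{align}
Here $v',v_*'$ are the incoming velocities of the classical two-body collision in the potential $\Phi$ that ends at relative position $\nu$ with velocities $v,v_*$.

We pass from \eqref{eq:S} to \eqref{eq:B} in the scaling
\begin{align}\label{eq:scaling}
N\eps^2=1,\qquad \hbar=\eps^{a}.
\end{align}
The first relation is the Boltzmann--Grad condition, which keeps the mean free time of order one. The exponent $a>1$ may depend on $N$. It makes the de Broglie wavelength short compared with the range of the potential.

\subsection{Literature Review}

For Newtonian particles, Lanford derived the Boltzmann equation from hard spheres for short times \cite{Lanford}. King extended the result to short-range potentials \cite{King}, and detailed proofs were given by Gallagher, Saint-Raymond and Texier \cite{GST} and by Pulvirenti, Saffirio and Simonella \cite{PSS}. Deng, Hani and Ma removed the restriction to short times for hard spheres \cite{DHM}.

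Deriving a nonlinear Boltzmann equation from the many-body Schr\"odinger equation is a long-standing problem \cite{Spohn80,ESY}. The linear equation for one particle in a random medium was obtained by Erd\H{o}s and Yau at weak coupling \cite{EY} and by Eng and Erd\H{o}s at low density \cite{EE}. For the nonlinear equation, Benedetto, Castella, Esposito and Pulvirenti analysed the perturbation series at low density \cite{BCEP06} and at weak coupling \cite{BCEP08}, without a bound on the whole series. Chen and Holmer treated the weak-coupling limit under hypotheses on the regularity of the many-body solution \cite{CH}. These works concern the regime $\hbar\sim\eps$.

Combined many-particle and semiclassical limits are much better understood in the mean-field scaling. There the Vlasov equation was derived by Narnhofer and Sewell \cite{NS} and by Spohn \cite{Spohn81}. Golse, Mouhot and Paul proved estimates of Wasserstein type \cite{GMP,GP}, and Chen, Lee and Liew worked with the hierarchy of Husimi measures \cite{CLL}. In the scaling \eqref{eq:scaling} the pair force has a Lipschitz constant of order $\eps^{-2}$. A direct Gronwall estimate, or the propagation of one $N$-body coherent state with the worst-case Lyapunov exponent \cite{Hepp,Hagedorn,CR}, therefore needs $\hbar$ to be exponentially small in a power of $N$.

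We lower this requirement to $a\to\infty$, with no condition on the rate. We know of no earlier unconditional derivation of \eqref{eq:B} from a unitary many-body evolution in such a range. Earlier ideas that enter the proof are credited in Section \ref{sec:strategy}.

\subsection{Setting and the Main Result}

We make two assumptions on the interaction.

\begin{assumptionA}\label{A1}
The potential $\Phi\in C^3(\R^3)$ is radial, vanishes for $|x|\ge1$, and is a strictly decreasing function of $|x|$ on $[0,1]$.
\end{assumptionA}

\begin{assumptionA}\label{A2}
The function $W\in C^1(\R^3;[0,1])$ is even, equals $1$ for $|x|\le2$, and vanishes for $|x|\ge3$. The labels $\xi_i$ are independent and uniformly distributed on $[0,\kappa]$, with $0<\kappa\le1$.
\end{assumptionA}

For $z=(q,v)\in\R^6$ and $Z=(z_1,\dots,z_n)$, the Gaussian coherent states are
\begin{align*}
\varphi_z(x)=(\pi\hbar)^{-3/4}e^{-|x-q|^2/(2\hbar)+iv\cdot(x-q)/\hbar},\qquad \varphi_Z=\varphi_{z_1}\otimes\dots\otimes\varphi_{z_n}.
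\end{align*}
The initial state is a product of coherent states whose centres are distributed as in the classical theory.

\begin{assumptionI}[Kinetic Initial Data]\label{I1}
The function $f_0$ is a continuous probability density supported in $\{|q|\le R,\ |v|\le R\}$, where $R\ge1$.
\end{assumptionI}

\begin{assumptionI}[Many-Body Initial Data]\label{I2}
We have $\Psi_0=\varphi_Z$, where $Z$ is independent of the labels and has the law $\mu_N$. Here, with a normalizing constant $\mathcal Z_n$,
\begin{align*}
\mu_n(dZ)=\frac1{\mathcal Z_n}\prod_{i=1}^nf_0(z_i)\prod_{i<j}\mathbf 1\big(|q_i-q_j|>\eps\big)\,dZ .
\end{align*}
\end{assumptionI}

We write $\E$ for the expectation over the centres and the labels. The Husimi measure of a normalized $\Psi\in L^2(\R^{3N})$ is the probability measure
\begin{align*}
\hus[\Psi](dZ')=(2\pi\hbar)^{-3N}|\langle\varphi_{Z'},\Psi\rangle|^2\,dZ' .
\end{align*}
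The $k$-particle Husimi measure $\hus^{(k)}_{N,t}$ is the marginal of $\E\,\hus[\Psi_t]$ on the first $k$ particles.

Let $(X_i(t),V_i(t))_{i\le N}$ solve Newton's equations for the potential $U=\sum_{i<j}\Phi_{ij}$ with initial data $Z$. This motion does not depend on the labels. Let $F^{(k)}_{N,t}$ be the law of its first $k$ particles. We use the following known result.

\begin{proposition}[Classical Boltzmann--Grad Limit {\cite{King}, \cite[Theorem 1]{PSS}}]\label{prop:king}
Let Assumptions \ref{A1}, \ref{I1} and \ref{I2} hold, and let $N\eps^2=1$. There is $T_0>0$ such that \eqref{eq:B} has a mild solution $f_t$ on $[0,T_0]$ with initial data $f_0$, unique among the solutions bounded by a Gaussian in $v$. For all $k\ge1$ and $t\in[0,T_0]$, the measures $F^{(k)}_{N,t}$ converge weakly to $f_t^{\otimes k}$ as $N\to\infty$.
\end{proposition}

The hypotheses of \cite{PSS} on the initial marginals are checked in Appendix \ref{app}. Our main result is the quantum counterpart of this proposition.

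\begin{theorem}[Convergence to the Boltzmann Equation]\label{thm:main}
Let Assumptions \ref{A1}, \ref{A2}, \ref{I1} and \ref{I2} hold in the scaling \eqref{eq:scaling}, with $\kappa$ fixed. There is $T_*>0$, depending only on $\Phi$ and $f_0$, with the following property. If $a\to\infty$ as $N\to\infty$, then
\begin{align}\label{eq:conv}
\Was\big(\hus^{(k)}_{N,t},f_t^{\otimes k}\big)\longrightarrow0\qquad\text{for all }k\ge1,\ t\in[0,T_*].
\end{align}
The width $\kappa$ may also tend to zero: \eqref{eq:conv} holds whenever $\kappa\log\min\{a,N\}\to\infty$.
\end{theorem}

The conclusion does not depend on averaging over the initial centres or the labels. It holds for typical pure states and typical Hamiltonians.

\begin{corollary}[Law of Large Numbers]\label{cor}
Under the hypotheses of Theorem \ref{thm:main}, for $h\in C_b(\R^6)$ and $t\in[0,T_*]$,
\begin{align*}
\E\int\hus[\Psi_t](dZ')\,\Big|\frac1N\sum_{i=1}^Nh(z_i')-\int dz\,h(z)f_t(z)\Big|^2\longrightarrow0 .
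\end{align*}
\end{corollary}

Theorem \ref{thm:main} follows from a quantitative comparison of the two $N$-body evolutions, which is our second result.

\begin{theorem}[Quantum and Newtonian Dynamics]\label{thm:est}
Let Assumptions \ref{A1}, \ref{A2}, \ref{I1} and \ref{I2} hold in the scaling \eqref{eq:scaling}. There are an absolute constant $a_0$, constants $T,\eps_0>0$ depending only on $f_0$, and a constant $C$ depending only on $\Phi,W,f_0$, such that for $a\ge a_0$, $\eps\le\eps_0$ and $t\in[0,T]$,
\begin{align}\label{eq:est}
\frac1N\sum_{i=1}^N\E\Big[\big\|(x_i-X_i(t))\Psi_t\big\|^2+\big\|(p_i-V_i(t))\Psi_t\big\|^2\Big]\le Ce^{C/\kappa}\Big(\frac1a+\eps\Big).
\end{align}
\end{theorem}

\begin{remark}[Scope]
These theorems do not solve the derivation problem in full. The labels are used in an essential way, so exactly identical pair potentials ($\kappa=0$) are not covered. For fixed $a\ge a_0$ we obtain \eqref{eq:B} only up to an error $O(a^{-1/2})$ in $\Was$, and the regime $\hbar\sim\eps$ is not treated. The time interval is short, as in Lanford's theorem. On the other hand, $\Phi$ is not small, there is no reservoir or time-dependent noise, and nothing is assumed about the solution at positive times.
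\end{remark}

\subsection{Proof Strategy}\label{sec:strategy}

The difficulty can be described heuristically as follows. A collision stretches a wave packet by a factor of order $\eps^{-1}$, so a packet of width $\sqrt\hbar$ stays localized through about $a/2$ successive collisions. When $a$ grows slowly, many of the $N$ particles belong to longer collision chains and are beyond their Ehrenfest time. They can hit and delocalize the other particles. We have no description of their state, and the proof does not use one.

The \textbf{first step} divides the classical motion into collision clusters. A tree bound shows that all but a fraction $O(1/a)$ of the particles belong to clusters whose linearized flow is at most $\hbar^{-1/12}$. Cluster dynamics goes back to Sinai \cite{Sinai}. Our bound is a variant of the one of Bodineau, Gallagher, Saint-Raymond and Simonella \cite{BGSS}.

The \textbf{second step} attaches a Gaussian packet to each of these clusters, as in \cite{Hepp,Hagedorn}. We count the particles whose cluster is not in its packet, in the manner of Pickl \cite{Pickl}, and call them excited. Energy conservation bounds their kinetic energy by their number.

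The \textbf{third step} estimates the probability that a given cluster becomes excited. As in the cavity method \cite{MPV}, we compare the gas with the gas from which that cluster has been removed. The latter does not depend on the position of the cluster. After averaging over this position, its excited particles meet the cluster at a rate proportional to their density, whatever their state is. This gives a Gronwall inequality.

The obstacle in the third step is that Duhamel's formula adds amplitudes. Over $\eps^{-1}$ collision times, the triangle inequality loses a factor $\eps^{-1}$ in probability. We recover this factor by averaging over the label of one particle of the cluster. The resulting estimate, Lemma \ref{lem:smooth}, is a smoothing bound in the sense of Kato \cite{Kato} obtained by spectral averaging \cite{SW}. Its proof uses Lloyd's observation that a Cauchy-distributed coupling acts as absorption \cite{Lloyd}. Related mechanisms underlie the quantum union bound \cite{Gao} and the failure of quantum search with a faulty oracle \cite{RS}.

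\subsection{Organization of the Paper}

Sections \ref{sec:cl}, \ref{sec:wp} and \ref{sec:cav} carry out the three steps. Section \ref{sec:gron} proves Theorem \ref{thm:est}, and Section \ref{sec:lim} proves Theorem \ref{thm:main}. Appendix \ref{app} treats the initial marginals and Corollary \ref{cor}.

We use systems of $n\le N$ particles with the same $\eps$ and $\hbar$, with Hamiltonian $H_n$ and centres distributed by $\mu_n$. Constants $C$ depend only on $\Phi,W,f_0$. A quantity is called \emph{negligible} if it is bounded by $C\hbar^{1/4}\eps^{-m}$ with an absolute integer $m$, uniformly in the time, the labels and the configurations considered. Only finitely many such exponents $m$ occur. We choose $a_0$ so that every negligible quantity is at most $C\eps$ when $a\ge a_0$.

\section{Classical Collision Clusters}\label{sec:cl}

This section concerns Newton's equations only. Let $0<\eps\le T\le1$. The value of $T$ is fixed in Section \ref{sec:removal}.

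Two particles are \emph{in contact} when their distance is at most $5\eps$. A configuration is \emph{connected during} a time interval if the pairs that are in contact at some time of that interval form a connected graph. The \emph{clusters} of $Z$ are the components of this graph for the interval $[0,T]$. Different clusters do not interact. Thus a cluster $A$ and its complement $D$ move as isolated systems, and the other clusters of $Z$ are the clusters of $Z_D$.

For an isolated system of $k$ particles we define its contact time and the size of its linearized flow,
\begin{align*}
S=\frac1\eps\int_0^Tdt\sum_{i<j}\mathbf 1\big(|X_i(t)-X_j(t)|\le5\eps\big),\qquad M=\max_{0\le t\le T}\Big\|\frac{\partial(X(t),V(t))}{\partial Z}\Big\| .
\end{align*}
Its energy is $E=\frac12\sum_i|V_i|^2+U(X)$. For $\mu_n$-almost every $Z$ the initial potential energy vanishes. Hence every cluster of size $k$ satisfies
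\begin{align}\label{eq:energy}
E\le\tfrac12kR^2,\qquad\text{and therefore}\qquad\sum_i|V_i(t)|^2\le kR^2,\qquad\sum_i|V_i(t)|\le kR .
\end{align}

\subsection{The Tree Bound}

We identify the phase space of $k$ particles modulo translations with $\{q_1=0\}$. By Liouville's theorem and translation invariance, the flow preserves Lebesgue measure on this quotient. Let $\omega_k$ be the restriction of this measure to the configurations that are connected during $[0,T]$ and have $E\le kR^2/2$.

\begin{lemma}[Tree Bound]\label{lem:tree}
There is $C_1$, depending only on $R$, such that for all $k\ge1$,
\begin{align*}
\int d\omega_k\,(1+S)\le C_1^k\,k!\,(\eps^2T)^{k-1}.
\end{align*}
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $R$. Fix $t\in[0,T]$. We exhaust the interval $[-t,T-t]$ by
\begin{align*}
I_s=[-s,0]\quad(0\le s\le t),\qquad I_s=[-t,s-t]\quad(t<s\le T).
\end{align*}
Let $\tau(s)$ be the endpoint added at stage $s$, that is, $-s$ or $s-t$.

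For a partition of $\{1,\dots,k\}$, consider the product over its blocks of their phase spaces modulo translations. Each block evolves in isolation. Take the subset on which every block is connected during $I_s$ and the energies of the blocks add up to at most $kR^2/2$. Let $u_r(s)$ be the sum of the measures of these subsets over all partitions with $r$ blocks, and put $u_{k+1}=0$.

\emph{Recursion.} We claim that
\begin{align}\label{eq:rec}
u_r(s)\le u_r(0)+50\pi Rk^2\eps^2\int_0^sds'\,u_{r+1}(s').
\end{align}
Take a point counted in $u_r(s)$ but not in $u_r(0)$. Let $s'>0$ be the first stage at which all its blocks are connected. Some block $A$ is not connected at any earlier stage. The contacts at $\tau(s')$ join its earlier components. Choose a spanning tree of these components, let $A_1$ be a leaf, and put $A_2=A\setminus A_1$. Both $A_1$ and $A_2$ are connected during $I_{s'}$, and their first mutual contact occurs at $\tau(s')$. So they evolve in isolation during $I_{s'}$, and their energies add up to that of $A$.

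The point is therefore described by a point for the refined partition with $r+1$ blocks, a pair of its blocks, and their relative translation $y\in\R^3$. For some $i\in A_1$ and $j\in A_2$,
\begin{align*}
y=X_i(\tau(s'))-X_j(\tau(s'))+5\eps\nu,\qquad\nu\in\mathbb S^2 .
\end{align*}
Fix the point for the refined partition. Let $J$ be the set of stages $s'\le s$ at which its $r+1$ blocks are all connected. By the area formula, the possible values of $y$ have measure at most
\begin{align*}
2\pi(5\eps)^2\sum_{i\in A_1,\,j\in A_2}\int_Jds'\,\big|V_i(\tau(s'))-V_j(\tau(s'))\big| .
\end{align*}
We sum over the pairs of blocks and use $\sum_{i<j}|V_i-V_j|\le k^2R$, which follows from the energy constraint. Fubini's theorem gives \eqref{eq:rec}.

\emph{Stage zero.} At $s=0$ the contact graph contains a forest with $k-r$ edges. Each edge confines a relative position to a ball of radius $5\eps$. The velocities lie in the ball of radius $R\sqrt k$ in $\R^{3k}$, whose volume is at most $C^k$. Hence
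\begin{align*}
u_r(0)\le C^k\frac{(k^2\eps^3)^{k-r}}{(k-r)!}.
\end{align*}
Iterating \eqref{eq:rec}, and using $\eps\le T$ and $k^k\le e^kk!$, we obtain
\begin{align}\label{eq:u1}
u_1(T)\le C^k(k^2\eps^2)^{k-1}\sum_{r=1}^k\frac{\eps^{k-r}\,T^{r-1}}{(k-r)!\,(r-1)!}\le C^kk!\,(\eps^2T)^{k-1}.
\end{align}
For $t=0$ this bounds the mass of $\omega_k$.

\emph{Contact time.} Now add to the definition of $u_r$ the condition that some block contains a pair in contact at time $0$. The refinement above preserves this condition, so \eqref{eq:rec} still holds. The term $r=k$ is now absent, and \eqref{eq:u1} gains a factor $\eps/T$. By invariance of the measure under the flow, the new $u_1(T)$ is the $\omega_k$-measure of the configurations with a contact at time $t$. Integration in $t$ gives
\begin{align*}
\int d\omega_k\,S\le\frac{k^2}\eps\cdot T\cdot\frac\eps T\,C^kk!\,(\eps^2T)^{k-1},
\end{align*}
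which completes the proof.
\end{proof}

\subsection{Removal of a Cluster}\label{sec:removal}

Integrating first over $z_n$, we find for $1\le n\le N$ and small $\eps$ that
\begin{align}\label{eq:Z}
\tfrac12\le1-CN\eps^3=1-C\eps\le\mathcal Z_n/\mathcal Z_{n-1}\le1,\qquad\mathcal Z_0=1 .
\end{align}
We now fix $T$ and define measures $\nu_k$ by
\begin{align*}
T=\min\big\{1,(4C_1\|f_0\|_\infty)^{-1}\big\},\qquad\nu_k=\frac{N^{k-1}}{k!}\big(2\|f_0\|_\infty\big)^k\,\omega_k .
\end{align*}
Since $N\eps^2=1$, Lemma \ref{lem:tree} gives
\begin{align}\label{eq:sum}
\sum_{k\ge1}k^3\int d\nu_k\,(1+S)\le C .
\end{align}
For a configuration $\bar Z$ with $q_1=0$, we write $\bar Z+y$ for its translate by $y\in\R^3$.

\begin{lemma}[Removal Inequality]\label{lem:removal}
Let $n\le N$, and let $G(Z_A,Z_D)\ge0$ be measurable and symmetric in the particles of each argument. Then
\begin{align*}
\frac1N\int\mu_n(dZ)\sum_{A\text{ cluster}}G(Z_A,Z_{A^c})\le\sum_{k=1}^n\int\nu_k(d\bar Z)\int_{|y|\le R}dy\int\mu_{n-k}(dZ_D)\,G(\bar Z+y,Z_D).
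\end{align*}
\end{lemma}

\begin{proof}
There are at most $N^k/k!$ subsets of size $k$, and by symmetry we may take $A=\{1,\dots,k\}$. Dropping the exclusion conditions that involve $A$ and using \eqref{eq:Z}, we get
\begin{align*}
\mu_n(dZ)\le(2\|f_0\|_\infty)^k\,\mathbf 1(|q_1|\le R)\,dZ_A\,\mu_{n-k}(dZ_D).
\end{align*}
If $A$ is a cluster, then $Z_A$ is connected during $[0,T]$ and satisfies \eqref{eq:energy}. We keep these two conditions, drop the condition that $A$ has no contact with $D$, and set $y=q_1$.
\end{proof}

\subsection{The Linearized Flow}

A configuration with $E\le kR^2/2$ is called \emph{regular} if $M\le\hbar^{-1/12}$, and \emph{irregular} otherwise. This property is invariant under translations.

\begin{lemma}[Irregular Clusters]\label{lem:irr}
If $E\le kR^2/2$ and $\eps\le\frac12$, then $\log M\le Ck(1+S)\log(1/\eps)$. In particular,
\begin{align*}
\mathbf 1(\text{irregular})\le Ck(1+S)/a .
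\end{align*}
\end{lemma}

\begin{proof}
Divide $[0,T]$ into equal intervals of length $\ell$, with $\frac12\le\ell R\sqrt k/\eps\le1$. Call an interval active if some pair comes within distance $\eps$ during it. By \eqref{eq:energy}, this pair stays within distance $3\eps$ throughout the interval. The number $m$ of active intervals therefore satisfies $m\le\eps S/\ell\le2R\sqrt k\,S$.

We measure solutions of the linearized equations in the norm $|\delta X|/\eps+|\delta V|$. Since $\|\nabla^2U\|\le Ck\eps^{-2}$, this norm grows by a factor at most $e^{Ck\ell/\eps}\le e^{C\sqrt k}$ on an active interval. The inactive intervals form at most $m+1$ runs of free motion. On each run the norm grows by a factor at most $1+T/\eps\le2/\eps$. Returning to the Euclidean norm costs one more factor $2/\eps$. Thus $M\le(2/\eps)^{m+2}e^{Cm\sqrt k}$, which is the first claim. The second follows from $\log\hbar^{-1/12}=\frac a{12}\log(1/\eps)$.
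\end{proof}

\section{Wave Packets and Excited Particles}\label{sec:wp}

This section constructs the reference state of a regular cluster and bounds the kinetic energy of the excited particles.

\subsection{The Packet of a Regular Cluster}

Let $Z_A$ be a regular configuration of $k\le N$ particles. Let $H_A$ be the Hamiltonian \eqref{eq:H} of these particles, and let $H_A^0=\frac12\sum_{i\in A}|p_i|^2+U$ be the same operator without the labels. Let $U_t^{(2)}$ be the second-order Taylor polynomial of $U$ at $X(t)$. We define the packet $\psi_A(t)$ by
\begin{align*}
i\hbar\,\partial_t\psi_A=\Big(\tfrac12\sum_{i\in A}|p_i|^2+U_t^{(2)}(x)\Big)\psi_A,\qquad\psi_A(0)=\varphi_{Z_A}.
\end{align*}
It is normalized and independent of the labels. Translating $Z_A$ translates $\psi_A$. The labels enter through the phase
\begin{align}\label{eq:phase}
\theta_A(t)=\sum_{i\in A}\xi_i\sigma_i(t),\qquad\sigma_i(t)=\frac1\eps\int_0^tds\sum_{l\in A\setminus\{i\}}W\Big(\frac{X_i(s)-X_l(s)}\eps\Big).
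\end{align}
Each $\sigma_i$ is continuous and nondecreasing, and $\sigma_i(T)\le S\le\eps^{-5}$.

\begin{lemma}[Packet Estimates]\label{lem:packet}
Let $Z_A$ be regular and $t\le T$. If $L_1,\dots,L_m$, $m\le3$, are components of $x-X(t)$ or of $p-V(t)$, then
\begin{align}\label{eq:mom}
\|L_1\cdots L_m\psi_A(t)\|\le C\hbar^{5m/12}.
\end{align}
Moreover, with $E_A$ the classical energy of $Z_A$, the norms
\begin{align}\label{eq:res}
\big\|(H_A^0-E_A)\psi_A(t)\big\|\qquad\text{and}\qquad\big\|(i\partial_t-\hbar^{-1}H_A)\,e^{-i\theta_A(t)}\psi_A(t)\big\|
\end{align}
are negligible.
\end{lemma}

\begin{proof}
The Hamiltonian that defines $\psi_A$ is quadratic. In the Heisenberg picture, $(x-X(t),p-V(t))$ is therefore the image of $(x-q,p-v)$ under the linearized classical flow. So each $L_r$ becomes a linear combination of the components of $(x-q,p-v)$, with a coefficient vector of length at most $M$. Such a combination is $\sqrt\hbar$ times the sum of a creation and an annihilation operator, in a mode of norm at most $M$, and $\varphi_{Z_A}$ is their vacuum. This gives the bound $C(\sqrt\hbar M)^m$, and \eqref{eq:mom} follows.

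For the first norm in \eqref{eq:res} we write
\begin{align*}
H_A^0-E_A=\sum_{i\in A}\Big(V_i\cdot(p_i-V_i)+\tfrac12|p_i-V_i|^2\Big)+U(x)-U(X).
\end{align*}
We then use $|U(x)-U(X)|\le Ck\eps^{-1}\sum_i|x_i-X_i|$, together with \eqref{eq:energy} and \eqref{eq:mom}.

The second norm has two contributions. The Taylor remainder satisfies $|U-U^{(2)}_t|\le Ck\eps^{-3}\sum_i|x_i-X_i|^3$, so it contributes at most $Ck^2\eps^{-3}\hbar^{5/4-1}$. The derivative of $\theta_A$ is the value at $X(t)$ of the label term in $\hbar^{-1}H_A$. Their difference contributes at most $Ck^2\eps^{-2}\hbar^{5/12}$. Both are negligible because $k\le\eps^{-2}$.
\end{proof}

\subsection{Kinetic Energy of the Excited Particles}

Consider the $n$-particle system with centres $Z$, and write $\Psi_t$ for its state. For each cluster $A$ of $Z$ we define projections on $L^2(\R^{3n})$ by
\begin{align*}
P_A(t)=\begin{cases}|\psi_A(t)\rangle\langle\psi_A(t)|\otimes1,&A\text{ regular},\\0,&A\text{ irregular},\end{cases}\qquad Q_A(t)=1-P_A(t).
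\end{align*}
The expected number of excited particles, divided by $N$, is
\begin{align}\label{eq:count}
\cN_n(t)=\frac1N\,\E\sum_{A\text{ cluster}}|A|\,\|Q_A(t)\Psi_t\|^2\in[0,1],\qquad\cN_0=0 .
\end{align}

\begin{lemma}[Energy Bound]\label{lem:energy}
For $n\le N$, $\mu_n$-almost every $Z$, all labels and all $t\le T$,
\begin{align*}
\sum_A\sum_{j\in A}\|p_jQ_A\Psi_t\|^2\le R^2\sum_A|A|\,\|Q_A\Psi_t\|^2+C\eps .
\end{align*}
\end{lemma}

\begin{proof}
Initially $\Phi$ vanishes at the relative positions of the centres. Since $\Phi_{ij}$ has Lipschitz constant $C/\eps$, the difference $\langle\varphi_Z,H_n\varphi_Z\rangle-\sum_AE_A$ is negligible. All pair potentials are nonnegative, so $H_n\ge\sum_AH_A^0$. Conservation of energy shows that
\begin{align*}
\sum_A\big\langle\Psi_t,(H_A^0-E_A)\Psi_t\big\rangle
\end{align*}
is bounded above by a negligible quantity.

For regular $A$, Lemma \ref{lem:packet} shows that $H_A^0-E_A$ and $Q_A(H_A^0-E_A)Q_A$ differ by an operator of negligible norm. For irregular $A$ they are equal. Finally,
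\begin{align*}
\big\langle Q_A\Psi_t,(H_A^0-E_A)Q_A\Psi_t\big\rangle\ge\tfrac12\sum_{j\in A}\|p_jQ_A\Psi_t\|^2-\tfrac12R^2|A|\,\|Q_A\Psi_t\|^2
\end{align*}
by \eqref{eq:energy}. Summing over $A$ proves the lemma.
\end{proof}

\section{The Cavity Estimate}\label{sec:cav}

This section bounds the probability that a regular cluster is excited. The bound is expressed through the evolution of the gas without that cluster.

\subsection{Smoothing by Averaging over a Label}

\begin{lemma}[Averaged Smoothing]\label{lem:smooth}
Let $L$ be a self-adjoint operator on a Hilbert space $\mathcal H$, and let $K\ge0$ be bounded. Let $\sigma:[0,t]\to[0,\infty)$ be continuous and nondecreasing, and let $G\in L^2([0,t];\mathcal H)$. Then
\begin{align*}
\int_0^1d\lambda\,\Big\|\int_0^tds\,e^{is(L+\lambda K)}K^{1/2}e^{-i\lambda\sigma(s)}G(s)\Big\|^2\le4\pi e^2\big(1+\sigma(t)\big)\int_0^tds\,\|G(s)\|^2 .
\end{align*}
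\end{lemma}

\begin{proof}
\emph{The case $\sigma=0$.} For $u\ge0$, the operator $e^{-iu(L+\lambda K)}$ is an entire function of $\lambda$ and is a contraction for $\operatorname{Im}\lambda\le0$. Poisson's formula for the lower half-plane gives
\begin{align*}
\int_\R\frac{d\lambda}{\pi(1+\lambda^2)}\,e^{-iu(L+\lambda K)}=e^{-u(iL+K)} .
\end{align*}
Put $w(s)=\int_0^sds'\,e^{-(s-s')(iL+K)}K^{1/2}G(s')$. Expanding the square and ordering the two times, we obtain
\begin{align*}
I\coloneqq\int_\R\frac{d\lambda}{\pi(1+\lambda^2)}\Big\|\int_0^tds\,e^{is(L+\lambda K)}K^{1/2}G(s)\Big\|^2=2\operatorname{Re}\int_0^tds\,\big\langle G(s),K^{1/2}w(s)\big\rangle .
\end{align*}
The function $e^{isL}w(s)$ is absolutely continuous. Differentiating its squared norm shows that the right side equals
\begin{align*}
\|w(t)\|^2+2\int_0^tds\,\|K^{1/2}w(s)\|^2 .
\end{align*}
By the Cauchy--Schwarz inequality, $I\le2\|G\|_{L^2}(I/2)^{1/2}$, and so $I\le2\|G\|_{L^2}^2$. The Poisson weight is at least $1/(2\pi)$ on $[0,1]$. This proves the claim for $\sigma=0$ with the constant $4\pi$.

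\emph{General $\sigma$.} Divide $[0,t]$ into at most $1+\sigma(t)$ intervals on each of which $\sigma$ increases by at most $1$. On such an interval $J$, with left endpoint $s_0$, expand
\begin{align*}
e^{-i\lambda\sigma(s)}=e^{-i\lambda\sigma(s_0)}\sum_{m\ge0}\frac{(-i\lambda)^m}{m!}\big(\sigma(s)-\sigma(s_0)\big)^m .
\end{align*}
The first case applies to each term. So $J$ contributes at most $e\sqrt{4\pi}\,\|G\|_{L^2(J)}$ to the norm in $L^2([0,1];\mathcal H)$. We sum over the intervals with the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Excitation of One Cluster}

Let $Z_A$ be a regular configuration, and let $Z_D$ be a configuration of further particles. Let $\Psi^D_t$ be the solution of the Schr\"odinger equation for the particles of $D$ alone, with initial data $\varphi_{Z_D}$. It depends neither on $Z_A$ nor on the labels in $A$. In the following definitions, $B$ runs over the clusters of $Z_D$, and all states and projections are taken at time $s$:
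\begin{align}
\mathcal B(s)&=\sum_{i\in A}\sum_{j\in D}\big\|W_{ij}^{1/2}(\psi_A\otimes\Psi^D_s)\big\|^2,\label{eq:defB}\\
\mathcal F(s)&=\sum_{i\in A}\sum_B\sum_{j\in B}\ \sum_{O\in\{1,p_i,p_j\}}\big\|W_{ij}^{1/2}\,O\,(\psi_A\otimes Q_B\Psi^D_s)\big\|^2 .\label{eq:defF}
\end{align}
These quantities are defined whether or not $A$ comes into contact with $D$. Only the excited particles of $D$ contribute to $\mathcal F$. We write $\E_\xi$ for the expectation over the labels alone.

\begin{proposition}[Cavity Estimate]\label{prop:cavity}
Let $n\le N$. For $\mu_n$-almost every $Z$, every regular cluster $A$ of size $k$ with complement $D$, and all $t\le T$,
\begin{align*}
\E_\xi\|Q_A\Psi_t\|^2\le C\,\E_\xi\big[\mathcal B(0)+\mathcal B(t)\big]+\frac{Ck(1+S_A)}{\kappa\eps}\int_0^tds\,\E_\xi\mathcal F(s)+\frac{C\eps}\kappa .
\end{align*}
\end{proposition}

\begin{proof}
\emph{The comparison state.} Put $\Theta_s=e^{-i\theta_A(s)}\psi_A(s)\otimes\Psi^D_s$. Then $\Theta_0=\Psi_0$ and $Q_A\Theta_t=0$, so that
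\begin{align*}
\|Q_A\Psi_t\|\le\|\Psi_t-\Theta_t\| .
\end{align*}
Fix $\eta\in C^\infty(\R^3;[0,1])$ with $\eta=0$ for $|x|\le1$ and $\eta=1$ for $|x|\ge2$. Let
\begin{align*}
\chi=\prod_{i\in A,\,j\in D}\eta\Big(\frac{x_i-x_j}\eps\Big),
\end{align*}
and let $\chi^{ij}$ be the same product without the factor $(i,j)$. For $i\in A$ and $j\in D$ we have $\Phi_{ij}\chi=0$. Also $(1-\chi)^2\le\sum_{i\in A,j\in D}W_{ij}$, and hence
\begin{align}\label{eq:bdry}
\|(1-\chi)\Theta_s\|^2\le\mathcal B(s).
\end{align}

Commuting $\chi$ with the kinetic energy gives
\begin{align}\label{eq:source}
(i\partial_s-\hbar^{-1}H_n)\,\chi\Theta_s=\frac1\eps\sum_{i\in A}Y_i(s)+r(s),
\end{align}
where
\begin{align*}
Y_i&=\sum_{j\in D}\Big[\mathrm i\,\chi^{ij}\,(\nabla\eta)\Big(\frac{x_i-x_j}\eps\Big)\cdot(p_i-p_j)-(\xi_i+\xi_j)W_{ij}\chi\Big]\Theta_s,\\
r&=\tfrac\hbar2(\Delta\chi)\Theta_s+\chi\,\Big[(i\partial_s-\hbar^{-1}H_A)e^{-i\theta_A}\psi_A\Big]\otimes\Psi^D_s ,
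\end{align*}
and $\mathrm i$ is the imaginary unit. The norm of $r$ is negligible, by $\|\Delta\chi\|_\infty\le C\eps^{-2}N^4$ and Lemma \ref{lem:packet}. Duhamel's formula and \eqref{eq:bdry} now give
\begin{align}\label{eq:duhamel}
\|\Psi_t-\Theta_t\|^2\le C\big(\mathcal B(0)+\mathcal B(t)\big)+Ck\sum_{i\in A}\Big\|\frac1\eps\int_0^tds\,e^{isH_n/\hbar}Y_i(s)\Big\|^2+C\eps .
\end{align}

\emph{Averaging over $\xi_i$.} Fix $i\in A$ and all labels other than $\xi_i$. Then
\begin{align*}
\hbar^{-1}H_n=L+\xi_iK,\qquad K=\frac1\eps\sum_{l\ne i}W_{il}\ge0,
\end{align*}
with $L$ independent of $\xi_i$. By \eqref{eq:phase},
\begin{align*}
Y_i(s)=e^{-i\xi_i\sigma_i(s)}\big(Y'(s)+\xi_iY''(s)\big),
\end{align*}
where $Y'$ and $Y''$ are independent of $\xi_i$. Since $W=1$ on the support of $\nabla\eta$, we have pointwise in $x\in\R^{3n}$
\begin{align*}
|Y'|+|Y''|\le C\sum_{j\in D}W_{ij}\sum_{O\in\{1,p_i,p_j\}}|O(\psi_A\otimes\Psi^D_s)| .
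\end{align*}
The Cauchy--Schwarz inequality in $j$ and the bound $\sum_{j\in D}W_{ij}\le\eps K$ yield
\begin{align*}
|Y'|^2+|Y''|^2\le C\eps K\sum_{j\in D}\sum_OW_{ij}\,|O(\psi_A\otimes\Psi^D_s)|^2 .
\end{align*}
Consequently $\eps^{-1}Y'=K^{1/2}G'$ and $\eps^{-1}Y''=K^{1/2}G''$, where $G'$ and $G''$ vanish on $\{K=0\}$, are independent of $\xi_i$, and satisfy
\begin{align*}
\|G'(s)\|^2+\|G''(s)\|^2\le\frac C\eps\,\mathcal G_i(s),\qquad\mathcal G_i(s)\coloneqq\sum_{j\in D}\sum_O\big\|W_{ij}^{1/2}O(\psi_A\otimes\Psi^D_s)\big\|^2 .
\end{align*}
The density of $\xi_i$ is at most $\kappa^{-1}\mathbf 1_{[0,1]}$, and $\sigma_i\le S_A$. We apply Lemma \ref{lem:smooth} to $G'$ and to $G''$, and then average over the other labels. This gives
\begin{align}\label{eq:avg}
\E_\xi\Big\|\frac1\eps\int_0^tds\,e^{isH_n/\hbar}Y_i(s)\Big\|^2\le\frac{C(1+S_A)}{\kappa\eps}\int_0^tds\,\E_\xi\,\mathcal G_i(s).
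\end{align}

\emph{Removal of the unexcited particles.} In the term $j$ of $\mathcal G_i$, let $B$ be the cluster of $j$ and split $\Psi^D_s=P_B\Psi^D_s+Q_B\Psi^D_s$. The first part vanishes if $B$ is irregular. If $B$ is regular, it equals $\psi_B(s)\otimes u$ with $\|u\|\le1$.

Because $A$ is a cluster of $Z$, we have $|X_i(s)-X_j(s)|>5\eps$. On the support of $W_{ij}$ we have $|x_i-x_j|\le3\eps$. Therefore
\begin{align*}
W_{ij}\le\eps^{-2}\big(|x_i-X_i(s)|^2+|x_j-X_j(s)|^2\big).
\end{align*}
By \eqref{eq:energy} and \eqref{eq:mom} for $A$ and $B$,
\begin{align*}
\big\|W_{ij}^{1/2}O(\psi_A\otimes P_B\Psi^D_s)\big\|^2\le C\eps^{-2}N\hbar^{5/6}.
\end{align*}
Hence $\sum_{i\in A}\mathcal G_i\le2\mathcal F$ up to a negligible error. This error stays negligible after multiplication by $k(1+S_A)/\eps$. Inserting \eqref{eq:avg} into \eqref{eq:duhamel} completes the proof.
\end{proof}

\section{Comparison with the Newtonian Dynamics}\label{sec:gron}

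This section averages the cavity estimate over the position of the cluster. The result is a closed inequality for
\begin{align*}
\cN(t)=\max_{0\le n\le N}\cN_n(t).
\end{align*}

\begin{proposition}[Number of Excited Particles]\label{prop:count}
For $t\le T$ we have $\cN(t)\le Ce^{C/\kappa}(a^{-1}+\eps)$.
\end{proposition}

\begin{proof}
\emph{Irregular clusters.} By Lemmas \ref{lem:removal} and \ref{lem:irr} and by \eqref{eq:sum}, their contribution to \eqref{eq:count} is at most
\begin{align}\label{eq:irrsum}
\frac Ca\sum_kk^2\int d\nu_k\,(1+S)\le\frac Ca .
\end{align}

\emph{Averaging over translations.} Let $\bar Z$ be a regular configuration of size $k$, and evaluate \eqref{eq:defB} and \eqref{eq:defF} at $Z_A=\bar Z+y$. The packet $\psi_A$ is translated by $y$, while $\Psi^D_s$ and $Q_B$ do not change. For a vector $u$ that does not depend on $y$, and for $O\in\{1,p_i,p_j\}$, Fubini's theorem gives
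\begin{align}\label{eq:fubini}
\int_{\R^3}dy\,\big\|W_{ij}^{1/2}O(\psi_{\bar Z+y}\otimes u)\big\|^2=\eps^3\|W\|_{L^1}\big\|O(\psi_{\bar Z}\otimes u)\big\|^2 .
\end{align}
It follows that
\begin{align}\label{eq:Bavg}
\int dy\,\mathcal B(s)\le CkN\eps^3=Ck\eps .
\end{align}
By \eqref{eq:energy} and \eqref{eq:mom}, $\sum_i\|p_i\psi_{\bar Z}\|^2\le Ck$. We use \eqref{eq:fubini} and then Lemma \ref{lem:energy} for the system $D$ to obtain
\begin{align*}
\int dy\,\mathcal F(s)&\le Ck\eps^3\sum_B\Big(|B|\,\|Q_B\Psi^D_s\|^2+\sum_{j\in B}\|p_jQ_B\Psi^D_s\|^2\Big)\\
&\le Ck\eps^3\Big(\sum_B|B|\,\|Q_B\Psi^D_s\|^2+\eps\Big).
\end{align*}
When $Z_D$ has the law $\mu_{n-k}$, the last sum has expectation $N\cN_{n-k}(s)$. Since $N\eps^2=1$,
\begin{align}\label{eq:Favg}
\int\mu_{n-k}(dZ_D)\int dy\,\E_\xi\mathcal F(s)\le Ck\eps\,\big(\cN(s)+\eps\big).
\end{align}

\emph{The Gronwall inequality.} We multiply Proposition \ref{prop:cavity} by $k$, sum over the regular clusters, and apply Lemma \ref{lem:removal} to the right side. With \eqref{eq:irrsum}, \eqref{eq:Bavg} and \eqref{eq:Favg}, this gives
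\begin{align*}
\cN_n(t)\le\frac Ca+\frac C\kappa\Big(\sum_kk^3\int d\nu_k\,(1+S)\Big)\Big(\eps+\int_0^tds\,\cN(s)\Big).
\end{align*}
The sum is bounded by \eqref{eq:sum}. We take the maximum over $n$ and apply Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
Let $\Delta_x(t)^2$ and $\Delta_p(t)^2$ be the position and momentum parts of the left side of \eqref{eq:est}. For a particle $j$ in a cluster $A$,
\begin{align*}
\|(p_j-V_j)\Psi_t\|^2\le2\|(p_j-V_j)P_A\Psi_t\|^2+4\|p_jQ_A\Psi_t\|^2+4|V_j|^2\|Q_A\Psi_t\|^2 .
\end{align*}
The first term is negligible by \eqref{eq:mom}. We sum the second with Lemma \ref{lem:energy} and the third with \eqref{eq:energy}. This yields
\begin{align*}
\Delta_p(t)^2\le C\big(\cN(t)+\eps\big).
\end{align*}

The potential in $H_N$ commutes with the positions. In the Heisenberg picture we therefore have
\begin{align*}
x_j(t)-X_j(t)=x_j-q_j+\int_0^tds\,\big(p_j(s)-V_j(s)\big).
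\end{align*}
Applying this identity to $\varphi_Z$ and using Minkowski's inequality, we get
\begin{align*}
\Delta_x(t)\le\big(\tfrac32\hbar\big)^{1/2}+\int_0^tds\,\Delta_p(s).
\end{align*}
Proposition \ref{prop:count} now gives \eqref{eq:est}.
\end{proof}

\section{Convergence to the Boltzmann Equation}\label{sec:lim}

This section translates Theorem \ref{thm:est} into a bound on the Husimi measures and combines it with the classical limit.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T_*=\min\{T,T_0\}$ and $t\le T_*$.

\emph{Coupling.} The Husimi measure adds $\hbar/2$ to the second moment of each position and momentum component. Thus, for any $(X,V)\in\R^6$,
\begin{align*}
\int\hus[\Psi](dZ')\,\big(|q_i'-X|^2+|v_i'-V|^2\big)=\|(x_i-X)\Psi\|^2+\|(p_i-V)\Psi\|^2+3\hbar .
\end{align*}
Given the centres and the labels, draw $Z'$ from $\hus[\Psi_t]$. Then $(z_i')_{i\le k}$ and $(X_i(t),V_i(t))_{i\le k}$ form a coupling of $\hus^{(k)}_{N,t}$ and $F^{(k)}_{N,t}$. The joint law is exchangeable in the particles, so Theorem \ref{thm:est} gives
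\begin{align}\label{eq:W2}
\Was\big(\hus^{(k)}_{N,t},F^{(k)}_{N,t}\big)^2\le Ck\,e^{C/\kappa}\Big(\frac1a+\eps\Big).
\end{align}
The right side tends to zero if $\kappa\log\min\{a,N\}\to\infty$. This includes the case of fixed $\kappa$ and $a\to\infty$.

\emph{The classical marginals.} If particle $1$ belongs to the cluster $A$, then \eqref{eq:energy} gives $|X_1(t)|+|V_1(t)|\le C|A|^{1/2}$. By exchangeability, Lemma \ref{lem:removal} and \eqref{eq:sum},
\begin{align*}
\E\big[|X_1(t)|^4+|V_1(t)|^4\big]\le\frac CN\,\E\sum_{A\text{ cluster}}|A|^3\le C .
\end{align*}
The second moments of $F^{(k)}_{N,t}$ are therefore uniformly integrable. By \cite[Theorem 6.9]{Villani}, the weak convergence in Proposition \ref{prop:king} implies $\Was(F^{(k)}_{N,t},f_t^{\otimes k})\to0$. The triangle inequality and \eqref{eq:W2} prove \eqref{eq:conv}.
\end{proof}

\appendix
\section{Initial Marginals and the Law of Large Numbers}\label{app}

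This appendix checks the hypotheses behind Proposition \ref{prop:king} and proves Corollary \ref{cor}.

\paragraph{The hypotheses of \cite{PSS}.}
Two conditions are required of the $k$-particle marginals at time zero. They must be bounded by $C^ke^{-\beta E}$ for some $\beta>0$, where $E$ is the $k$-particle energy. They must also converge to $f_0^{\otimes k}$, locally uniformly on the configurations with distinct positions. The marginal of $\mu_N$ equals
\begin{align*}
f_0^{\otimes k}\prod_{i<j\le k}\mathbf 1(|q_i-q_j|>\eps)\;\frac{\mathcal Z_{N-k}}{\mathcal Z_N}\;\mu_{N-k}\big(\text{no particle within distance }\eps\text{ of }q_1,\dots,q_k\big).
\end{align*}
By \eqref{eq:Z}, the product of the last two factors lies between $1-Ck\eps$ and $(1-C\eps)^{-k}$. On the support of the marginal, $E\le kR^2/2$. Both conditions follow.

The conclusion in \cite{PSS} is almost everywhere convergence of the reduced marginals, which are bounded above by the true marginals. The limit $f_t^{\otimes k}$ has mass one. Fatou's lemma then gives the weak convergence stated in Proposition \ref{prop:king}.

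\begin{proof}[Proof of Corollary \ref{cor}]
Put $g=h-\int dz\,hf_t$. By exchangeability, the quantity to be estimated equals
\begin{align*}
\frac1N\int d\hus^{(1)}_{N,t}\,g^2+\frac{N-1}N\int d\hus^{(2)}_{N,t}\,g\otimes g .
\end{align*}
The first term is at most $\|g\|_\infty^2/N$. By Theorem \ref{thm:main}, the second converges to $\big(\int dz\,gf_t\big)^2=0$.
\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was written by an artificial intelligence model.

\end{document}
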